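\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathcal C}
\def\FC{\mathcal{FC}^\infty_b}
\def\eps{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}

\title[Gradient systems in arbitrary convex sets]{Maximal regularity and domain characterization in Neumann problems for gradient systems in arbitrary convex subsets of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the Kolmogorov operator of a gradient system with reflection in a closed convex subset $\C$ of a Hilbert space, with a lower semicontinuous convex potential $U$ and invariant measure $\nu$. We determine the domain of $K$ in $L^2(\nu)$, with no smoothness assumption on $\C$ or $U$. It consists of the functions $u\in W^{2,2}(\nu)$ whose gradient is square integrable in the Cameron--Martin norm and which satisfy a quantitative Neumann condition. For $U=0$ the condition says that $x\pm tDu(x)\in\C$ outside a set of measure $O(t^2)$. We also prove an exact Reilly formula, and maximal $L^p$ regularity in the range $1<p\le2$, which cannot be extended to any $p>2$. The results cover every closed convex set of positive Gaussian measure, as well as the sets of nonnegative functions that occur in the stochastic heat and Cahn--Hilliard equations with reflection.
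\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a strictly negative self-adjoint operator in a separable Hilbert space $X$, such that $A^{-1}$ has finite trace, and let $\mu$ be the centered Gaussian measure with covariance $Q=-\frac12A^{-1}$. Given a closed convex set $\C$, a convex function $U$ and $\lambda>0$, we are concerned with the equation
\begin{equation}\label{eq}
\lambda u-\frac12\Tr[D^2u]-\langle Ax-DU(x),Du\rangle=f\quad\text{in }\C,
\end{equation}
with Neumann boundary condition. It is associated with the reflected dynamics
\[
dZ-(AZ-DU(Z))\,dt+N_\C(Z)\,dt\ni dW(t),
\]
where $N_\C$ is the normal cone and $W$ is a cylindrical Wiener process. If $\mu(\C)>0$, the symmetrizing measure is $\nu=\one_\C e^{-2U}\mu$. The weak solution of \eqref{eq} is $R(\lambda,K)f$, where $K$ is the generator of the form $\frac12\int\|Du\|^2d\nu$.

The basic example is the stochastic heat equation with reflection of Nualart and Pardoux \cite{NP}, in which $\C$ is the cone of nonnegative functions in $L^2(0,1)$. This cone is $\mu$-negligible, and Zambotti \cite{Z} showed that the relevant measure is the law of the three dimensional Bessel bridge. Debussche and Zambotti \cite{DZ} treated the Cahn--Hilliard equation with the same constraint. For general log-concave measures, weak solutions are provided by the work of Ambrosio, Savar\'e and Zambotti \cite{ASZ}.

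Second order regularity in smooth convex sets was studied by Barbu, Da Prato and Tubaro \cite{BDPT} for $U=0$, and then by Da Prato and Lunardi \cite{DPL}. The latter proved that $D(K)\subset W^{2,2}(\nu)\cap W^{1,2}_{-1/2}(\nu)$, and that $\langle Du,DG\rangle$ has null trace at $G^{-1}(0)$ for $u\in D(K)$. They assume that $\C=\{G\le0\}$, where $G$ is nondegenerate and has two Malliavin derivatives in every $L^p$, and that $U$ is bounded from below and has Sobolev regularity. They leave open the case of rougher sets, in particular those of \cite{NP,DZ}. Analogous results for the Malliavin gradient are due to Cappa and Ferrari \cite{CF}; see also \cite{Ca} for the Ornstein--Uhlenbeck operator in open convex sets. In that setting Addona, Cappa and Ferrari \cite{ACF} asked for the converse inclusion. They obtained it for the Ornstein--Uhlenbeck operator in half-spaces, and otherwise under density or extension hypotheses. An $L^2$ bound for an abstractly defined Hessian is also known in all $\mathrm{RCD}(0,\infty)$ spaces \cite{Sa,Gi}, but it does not describe the boundary condition.

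Our aim is to identify $D(K)$ when $\C$ and $U$ have no regularity at all. We extend $U$ by $+\infty$ outside $\C$, and we set
\begin{equation}\label{defN}
N_t(u)=\int\min\big\{1,\;U(x+tDu(x))+U(x-tDu(x))-2U(x)\big\}\,\nu(dx),\qquad t>0 .
\end{equation}
The main result, Theorem \ref{main}, states that
\begin{equation}\label{dom}
D(K)=\Big\{u\in W^{2,2}(\nu)\cap W^{1,2}_{-1/2}(\nu):\ \sup_{t>0}t^{-2}N_t(u)<\infty\Big\},
\end{equation}
with equivalence of norms and universal constants. If $U=0$ in $\C$, then $N_t(u)$ is the measure of the set where one of the points $x\pm tDu(x)$ lies outside $\C$. For smooth $u$ and $\C$ in finite dimensions, this measure is of order $t$ if the normal derivative is not zero, and of order $t^2$ if it is zero. In the second case the coefficient of $t^2$ is a curvature term. This persists in general, and for $U=0$ in $\C$ we prove the identity
\[
4\int(Ku)^2d\nu=\int\big(\Tr[(D^2u)^2]+\|Q^{-1/2}Du\|^2\big)d\nu+\lim_{t\to0}\frac2{t^2}\,\nu\{x:\ x+tDu(x)\notin\C\}.
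\]
It extends Reilly's formula \cite{Re}, and it has a counterpart for every $U$. Moreover, the maximal regularity estimates hold in $L^p$ for $1<p\le2$, and in general for no $p>2$ (Theorem \ref{Lp}). For the Laplacian in convex domains of $\R^n$ this is the range found by Adolfsson and Jerison \cite{AJ}.

Here is the plan of the paper. Section \ref{s2} introduces a class of measures that includes the Bessel bridge, and approximates \eqref{eq} by smooth finite dimensional problems. In \S\ref{s31} we prove the regularity estimates. The $L^2$ estimate follows in the usual way from Bochner's formula. For $p<2$ we use the decomposition of Br\'ezis and Strauss \cite{BS}. Its application to dimension-free weak type bounds goes back to Ouyang, Spector and Stockdale \cite{OSS}; see \cite{CCLZ} for the Gaussian Hessian, and \cite{BHV} for a general principle of which \eqref{weak11} below is an instance.

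The core of the paper is in \S\ref{s32} and \S\ref{s33}. We bound $N_t(u)$ by the contact set argument that Cabr\'e \cite{Cab} used for the isoperimetric inequality (see \cite{CRS} for weights), applied to the maps $I+tDu$. For the converse we make these maps injective on large sets, by the Lusin type estimate of Ambrosio, Bru\'e and Trevisan \cite{ABT}, and we prove a change of variables inequality in the spirit of Ramer \cite{Ra}. Section \ref{s4} contains the applications.

Our form of the Neumann condition needs no surface measure, and we do not construct traces on general convex sets. Where the trace theory used in \cite{DPL} applies, our condition implies the trace condition (Remark \ref{rtrace}). We characterize the domain only for $p=2$, and we do not treat the Malliavin gradient.

\section{Notation and preliminaries}\label{s2}

We fix an orthonormal basis $\{e_k\}$ of eigenvectors of $Q$. We denote by $P_n$ the orthogonal projection on the span of $e_1,\dots,e_n$, and by $\pi_F$ the orthogonal projection on a finite dimensional subspace $F$. The Cameron--Martin space is $H=Q^{1/2}(X)$, with norm $\|h\|_H=\|Q^{-1/2}h\|$. The norm of a Hessian is always the Hilbert--Schmidt norm. The space $\FC$ consists of the smooth functions of finitely many coordinates that are bounded together with all their derivatives.

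\subsection{The measure $\nu$}

A proper convex lower semicontinuous function $U$ is the supremum of a sequence $(\ell_i)$ of continuous affine functions. We set
\begin{equation}\label{lse}
U_j=\frac1{j^2}\log\Big(\frac1j\sum_{i=1}^je^{j^2\ell_i}\Big).
\end{equation}
Each $U_j$ is convex and smooth, with bounded derivatives of every order $\ge1$, and $0\le\max_{i\le j}\ell_i-U_j\le j^{-2}\log j$. Hence
\begin{equation}\label{gamma}
\ell_1-1\le U_j\le U,\qquad U_j(x)\to U(x),\qquad\liminf_{j\to\infty}U_j(x_j)\ge U(x)\quad\text{if }x_j\to x .
\end{equation}

We call a finite Borel measure $m\ne0$ on $X$ \emph{$\mu$-log-concave} if, for every finite dimensional $F$, the image measure $\pi_Fm$ equals $e^{-W}\pi_F\mu$ for some convex lower semicontinuous $W:F\to\R\cup\{+\infty\}$. Such a measure integrates the exponentials of continuous affine functions. By Pr\'ekopa's theorem on marginals \cite{Pr}, this class is stable under multiplication by $e^{-2U_j}$. By Borell's description of log-concave measures \cite{Bo}, it contains each of its nonzero weak limits that charges no closed hyperplane. Therefore, by \eqref{gamma}, $e^{-2U}m$ is $\mu$-log-concave whenever $m$ is and $m\{U<\infty\}>0$.

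The following assumption is in force throughout.

\begin{Hypothesis}\label{Hyp}
$\C\subset\C_0$ are closed convex sets, and $m$ is a $\mu$-log-concave probability measure with $m(\C_0)=1$. The function $U:X\to\R\cup\{+\infty\}$ is convex, lower semicontinuous, equal to $+\infty$ outside $\C$, and $m\{U<\infty\}>0$. There are finite dimensional spaces $F_1\subset F_2\subset\dots\subset D(A)$ and linear operators $R_n:X\to F_n$, with $\|R_n\|_{\mathcal L(X)}\le1$, such that:
\begin{itemize}
\item[(i)] writing $x=y+z$ with $y\in F_n^\perp$ and $z\in F_n$, the conditional law of $z$ given $y$ under $m$ has a Lebesgue density proportional to
$\one_{\C_0}(y+z)\exp(-\frac12\|z\|_H^2-\langle Q^{-1}z,y\rangle)$;
\item[(ii)] $R_nh\to h$ in $H$ for every $h\in H$;
\item[(iii)] for $m$-a.e.\ $x$, if $h\in H$, $x+h\in\C_0$ and $0<\theta<1$, then $x+\theta R_nh\in\C_0$ for all large $n$.
\end{itemize}
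\end{Hypothesis}

The main case is
\[
m=\mu,\qquad\C_0=X,\qquad F_n=P_n(X),\qquad R_n=P_n .
\]
Then (i)--(iii) are obvious, and the hypothesis only says that $U$ is convex, lower semicontinuous and not a.e.\ infinite. The extra generality is needed for the Bessel bridge, see \S\ref{s42}. We set
\[
\nu=e^{-2U}m,
\]
and we denote by $\|\cdot\|_p$ the norm of $L^p(\nu)$.

\subsection{Sobolev spaces}

Fix $n$. For $y\in F_n^\perp$ let $\Omega_y$ be the interior of the convex set $\{z\in F_n:U(y+z)<\infty\}$. By (i), almost every conditional measure of $\nu$ is carried by $\Omega_y$ and has a positive continuous density there.

\begin{Lemma}\label{slices}
For $1\le p<\infty$ the operators $D$, $Q^{-1/2}D$ and $(D,D^2)$, defined on $\FC$, are closable in $L^p(\nu)$. Denote the domains of their closures by $W^{1,p}(\nu)$, $W^{1,p}_{-1/2}(\nu)$ and $W^{2,p}(\nu)$. If $v\in W^{1,p}(\nu)$, then for every $n$ and a.e.\ $y$ the function $v(y+\cdot)$ belongs to $W^{1,p}_{\rm loc}(\Omega_y)$ and has gradient $\pi_{F_n}Dv$. Moreover $Dv=0$ a.e.\ in $\{v=0\}$, and if $v\in W^{2,p}(\nu)$ then also $D^2v=0$ a.e.\ in this set.
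\end{Lemma}

\begin{proof}
Let $\varphi_k\in\FC$ be such that $\varphi_k\to v$ and $D\varphi_k\to\Psi$ in $L^p(\nu)$. A subsequence converges in $L^p$ of almost every conditional measure, hence locally in $\Omega_y$. So $v(y+\cdot)$ has weak gradient $\pi_{F_n}\Psi$, which vanishes a.e.\ where $v$ does. Since $\bigcup_nF_n$ is dense in $X$ by (ii), this proves all the statements on $D$. For $D^2$ we apply them to the partial derivatives, and for $Q^{-1/2}D$ we use that $Q^{1/2}$ is bounded and injective.
\end{proof}

These are the spaces of \cite{DPL}, whenever the latter are defined. The operator $K$ is the self-adjoint operator in $L^2(\nu)$ such that
\[
\frac12\int\langle Du,D\varphi\rangle\,d\nu=-\int Ku\,\varphi\,d\nu,\qquad u\in D(K),\ \varphi\in W^{1,2}(\nu).
\]
Since the form is Markovian, $\lambda R(\lambda,K)$ extends to a contraction in every $L^p(\nu)$. We call $R(\lambda,K)f$ the weak solution of \eqref{eq}. Recall that $\|KR(\lambda,K)f\|_2\le\|f\|_2$. We shall write
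\[
Y(u)=\big(\|D^2u\|^2+\|Du\|_H^2\big)^{1/2}.
\]

\subsection{Elliptic problems in finite dimensions, with regular potentials}\label{s23}

Let $X_j$ be spanned by $e_1,\dots,e_j$ and by the gradients of $\ell_1,\dots,\ell_j$. Let $\pi_j=\pi_{X_j}$ and $Q_j=\pi_jQ|_{X_j}$. We identify a function $\phi$ on $X_j$ with $\phi\circ\pi_j$; thus $U_j$ is a function on $X_j$.

We have $\pi_jm=e^{-W}\pi_j\mu$ with $W$ convex. We approximate $W$ from below as in \eqref{lse}, and we use dominated convergence, first in this approximation and then as $j\to\infty$. In this way we find convex functions $W_j$ on $X_j$, with bounded derivatives of every order $\ge1$, such that the measures
\[
\nu_j=e^{-V_j}dz,\qquad V_j(z)=\tfrac12\langle Q_j^{-1}z,z\rangle+2U_j(z)+W_j(z),
\]
satisfy
\begin{equation}\label{domin}
\nu_j\ge\pi_j\nu,\qquad\nu_j(X_j)\to\nu(X).
\end{equation}
Consequently $\int\phi_j\,d\nu_j-\int\phi_j\,d\nu\to0$ for every uniformly bounded sequence of Borel functions $\phi_j$ on $X_j$. We set $L_j=\Delta-\langle DV_j,D\,\cdot\,\rangle$.

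\begin{Remark}\label{coord}
This construction uses only the $\mu$-log-concavity of $m$. So it may also be applied to the pair $(\nu,0)$ in place of $(m,U)$, with $\ell_i=0$. It then gives measures $\nu_j$ that satisfy \eqref{domin} with $X_j=P_j(X)$.
\end{Remark}

Let $\lambda>0$, $|f|\le M$ and $u=R(\lambda,K)f$. Choose $f_j\in\FC$, depending on the first $j$ coordinates, such that $|f_j|\le M$ and $f_j\to f$ in $L^2(\nu)$. Let $u_j$ be the bounded solution of $\lambda u_j-\frac12L_ju_j=f_j$. The drift $-\frac12DV_j$ is strictly dissipative and has bounded derivatives, so the derivatives of the associated stochastic flow are bounded uniformly in time. Hence $u_j\in C^\infty_b(X_j)$ and $|u_j|\le M/\lambda$. We set
\[
g_j=L_ju_j=2(\lambda u_j-f_j),\qquad Y_j=\big(\|D^2u_j\|^2+\langle Q_j^{-1}Du_j,Du_j\rangle\big)^{1/2},
\]
so that $|g_j|\le4M$.

\begin{Proposition}\label{conv}
We have $u_j\to u$ in $W^{1,2}(\nu)$, and
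\begin{equation}\label{boch}
\int Y_j^2\,d\nu\le\int g_j^2\,d\nu_j,\qquad\lim_{j\to\infty}\int g_j^2\,d\nu_j=4\|Ku\|_2^2 .
\end{equation}
\end{Proposition}

\begin{proof}
Each $u_j$ is the limit in $W^{2,2}(\nu)$ of the functions $u_j\circ P_n\in\FC$. Let $J(v)=\int(\lambda v^2+\frac12\|Dv\|^2-2fv)\,d\nu$, and define $J_j$ in the same way with $f_j$ and $\nu_j$. Then $u$ minimizes $J$ and $u_j$ minimizes $J_j$. By \eqref{domin}, for every $\varphi\in\FC$,
\[
J(u_j)\le J_j(u_j)+o(1)\le J_j(\varphi)+o(1)=J(\varphi)+o(1).
\]
So $J(u_j)-J(u)=\lambda\|u_j-u\|_2^2+\frac12\|Du_j-Du\|_2^2$ tends to $0$. This also gives the limit in \eqref{boch}. The inequality follows from \eqref{domin}, from $D^2V_j\ge Q_j^{-1}$ and from Bochner's formula
$\int g_j^2\,d\nu_j=\int(\|D^2u_j\|^2+\langle D^2V_j\,Du_j,Du_j\rangle)\,d\nu_j$.
\end{proof}

Passing to a subsequence, we shall assume that $Du_j\to Du$ $\nu$-a.e. The next estimate is a finite difference version of Bochner's inequality. For $t\in\R$ let
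\[
B_{j,t}(z)=U_j(z+tDu_j(z))-U_j(z)-t\langle DU_j(z),Du_j(z)\rangle\ge0 .
\]

\begin{Lemma}\label{abp}
For $t\ne0$ set $b_{j,t}=\exp\big(-2B_{j,t}-\frac{t^2Y_j^2}{2(1+|t|Y_j)}\big)\le1$. Then
\begin{equation}\label{eabp}
\frac2{t^2}\int(1-b_{j,t})\,d\nu_j\le e^{8M|t|}\int g_j^2\,d\nu_j .
\end{equation}
\end{Lemma}

\begin{proof}
Let $T=I+tDu_j$ and $S=\{z:I+tD^2u_j(z)\ge0\}$. For every $y\in X_j$ the function $tu_j(z)+\frac12\|z-y\|^2$ has a minimum point $z$, and there we have $z\in S$ and $T(z)=y$. Thus $T(S)=X_j$, and the area formula gives
\[
\nu_j(X_j)\le\int_Se^{V_j-V_j\circ T}\det(I+tD^2u_j)\,d\nu_j .
\]
By the convexity of $W_j$,
\[
V_j\circ T-V_j\ge t\langle DV_j,Du_j\rangle+2B_{j,t}+\frac{t^2}2\langle Q_j^{-1}Du_j,Du_j\rangle .
\]
For $\sigma\ge-1$ we have $1+\sigma\le\exp\big(\sigma-\frac{\sigma^2}{2(1+|\sigma|)}\big)$. Applying this to the eigenvalues of $tD^2u_j$, we get in $S$
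\[
\det(I+tD^2u_j)\le\exp\Big(t\Delta u_j-\frac{t^2\|D^2u_j\|^2}{2(1+|t|Y_j)}\Big).
\]
Therefore $\nu_j(X_j)\le\int e^{tg_j}b_{j,t}\,d\nu_j$. Since $\int g_j\,d\nu_j=0$, this reads
\[
\int e^{tg_j}(1-b_{j,t})\,d\nu_j\le\int(e^{tg_j}-1-tg_j)\,d\nu_j .
\]
As $|g_j|\le4M$, estimate \eqref{eabp} follows.
\end{proof}

The last preliminary result is taken from \cite{ABT}. We recall its proof, to make clear that it applies to our spaces.

\begin{Lemma}\label{lusin}
If $u\in W^{2,2}(\nu)$, there are a nonnegative $\Gamma\in L^2(\nu)$ and a set of full measure in which
\[
\|Du(x)-Du(y)\|\le(\Gamma(x)+\Gamma(y))\,\|x-y\| .
\]
\end{Lemma}

\begin{proof}
Let $\varphi\in\FC$, let $j$ be large, and let $T_s=e^{sL_j}$. Since $V_j$ is convex, we have the gradient estimate and Wang's Harnack inequality,
\[
\|DT_s\varphi\|\le T_s\|D\varphi\|,\qquad(T_sh(z))^{3/2}\le e^{3\|x-z\|^2/(4s)}\,T_s(h^{3/2})(x)\quad(h\ge0).
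\]
Moreover $|T_s\varphi-\varphi|\le4\sqrt{s/\pi}\,\sup_{r>0}|T_r\sqrt{-L_j}\,\varphi|$ for all $s$, outside a null set. For these facts see \cite[Sect.~2]{ABT}. Taking $s=\|\pi_jx-\pi_jy\|^2$, and integrating $DT_s\varphi$ along the segment from $\pi_jx$ to $\pi_jy$, we obtain
\begin{equation}\label{haj}
|\varphi(x)-\varphi(y)|\le(\Gamma_\varphi(x)+\Gamma_\varphi(y))\,\|x-y\|
\end{equation}
outside a null set, where
\[
\Gamma_\varphi=3\sup_{r>0}\big(T_r\|D\varphi\|^{3/2}\big)^{2/3}+3\sup_{r>0}\big|T_r\sqrt{-L_j}\,\varphi\big| .
\]
By \eqref{domin} and Stein's maximal inequality in $L^{4/3}(\nu_j)$ and $L^2(\nu_j)$, we have $\|\Gamma_\varphi\|_2\le c\|D\varphi\|_{L^2(\nu_j)}$ with a universal $c$. The right hand side tends to $c\|D\varphi\|_2$ as $j\to\infty$. Every $v\in W^{1,2}(\nu)$ is the sum of an absolutely convergent series of elements of $\FC$, with sum of the norms at most $2\|v\|_{W^{1,2}(\nu)}$. So \eqref{haj} holds for $v$, with $\|\Gamma_v\|_2\le3c\|v\|_{W^{1,2}(\nu)}$. It remains to take $\Gamma=(\sum_k\Gamma_{D_ku}^2)^{1/2}$.
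\end{proof}

\section{The Neumann problem}

\subsection{Regularity of weak solutions}\label{s31}

\begin{Proposition}\label{L2}
Every $u\in D(K)$ is the limit, both in $W^{2,2}(\nu)$ and in $W^{1,2}_{-1/2}(\nu)$, of one sequence of elements of $\FC$. Moreover
\begin{equation}\label{eL2}
\|Y(u)\|_2\le2\|Ku\|_2 .
\end{equation}
\end{Proposition}

\begin{proof}
Let $u=R(1,K)f$ with $f$ bounded, and use the approximation of Remark \ref{coord}. Then $u_j\in\FC$ and $Y_j=Y(u_j)$. By Proposition \ref{conv}, the sequence $(u_j)$ converges to $u$ in $W^{1,2}(\nu)$ and is bounded in $W^{2,2}(\nu)\cap W^{1,2}_{-1/2}(\nu)$. So it converges weakly in this Hilbert space, and suitable convex combinations converge strongly. Estimate \eqref{eL2} follows from \eqref{boch}. Since such functions $u$ are dense in $D(K)$, the statement extends to all of $D(K)$.
\end{proof}

We shall use the Br\'ezis--Strauss decomposition \cite{BS} in the following form.

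\begin{Lemma}\label{bs}
Let $\lambda,M>0$ and $f\in L^2(\nu)$. Then $R(\lambda,K)f=R(\lambda,K)\zeta+w$, where $|\zeta|\le M$, $w\in D(K)$, and for $1\le p\le2$
\[
\nu\{w\ne0\}\le M^{-p}\|f\|_p^p,\qquad\|\zeta\|_2^2\le M^{2-p}\|f\|_p^p .
\]
\end{Lemma}

\begin{proof}
Put $a(v,\varphi)=\int(\lambda v\varphi+\frac12\langle Dv,D\varphi\rangle)\,d\nu$. For $\eps>0$ let $w_\eps$ minimize $\frac12a(v,v)+\int(M\eps\log\cosh(v/\eps)-fv)\,d\nu$ in $W^{1,2}(\nu)$. Then
\[
a(w_\eps,\varphi)=\int(f-\zeta_\eps)\varphi\,d\nu,\qquad\zeta_\eps=M\tanh(w_\eps/\eps).
\]
For $\eta>0$, the test function $\varphi=\zeta_\eps(\zeta_\eps^2+\eta)^{(p-2)/2}$ is an increasing Lipschitz function of $w_\eps$ that vanishes at $0$. So $a(w_\eps,\varphi)\ge0$, and letting $\eta\to0$ we get $\|\zeta_\eps\|_p\le\|f\|_p$.

Along a sequence $\eps\to0$, $\zeta_\eps$ converges weakly to some $\zeta$ in $L^2(\nu)$, and $w_\eps$ converges weakly to $w=R(\lambda,K)(f-\zeta)$ in $W^{1,2}(\nu)$. We have $|\zeta|\le M$ and $\|\zeta\|_p\le\|f\|_p$. Since $\zeta_\eps w_\eps\ge M(|w_\eps|-\eps)$, weak lower semicontinuity gives
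\[
\int\zeta w\,d\nu=\int fw\,d\nu-a(w,w)\ge\limsup\int\zeta_\eps w_\eps\,d\nu\ge M\|w\|_1 .
\]
Hence $|\zeta|=M$ a.e.\ in $\{w\ne0\}$, and both estimates follow.
\end{proof}

\begin{Theorem}\label{Lp}
Let $\lambda>0$ and $u=R(\lambda,K)f$. If $f\in L^2(\nu)$, then
\begin{equation}\label{weak11}
\nu\{Y(u)>r\}\le\frac4r\,\|f\|_1,\qquad r>0 .
\end{equation}
If $1<p\le2$ and $f\in L^p(\nu)$, then $u\in W^{2,p}(\nu)\cap W^{1,p}_{-1/2}(\nu)$ and $\|Y(u)\|_p\le c_p\|f\|_p$, where $c_p$ depends only on $p$. For every $p>2$ there are a closed convex set $\C$ with nonempty interior and a bounded $f$ such that, for $\nu=\one_\C\mu$, the weak solution is not in $W^{2,p}(\nu)$.
\end{Theorem}

\begin{proof}
Apply Lemma \ref{bs} with $M=r/2$ and $p=1$, and put $v=R(\lambda,K)\zeta$. By Proposition \ref{L2} and Lemma \ref{slices}, $Y(u)=Y(v)$ a.e.\ in $\{w=0\}$. So, by \eqref{eL2},
\[
\nu\{Y(u)>r\}\le\nu\{w\ne0\}+4r^{-2}\|\zeta\|_2^2\le4r^{-1}\|f\|_1 .
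\]
The Marcinkiewicz theorem gives the $L^p$ estimate for $f\in L^2(\nu)$. The case $f\in L^p(\nu)$ follows by density, since $\|Du\|\le\|Q^{1/2}\|_{\mathcal L(X)}Y(u)$.

For $p>2$ we use the classical corner singularity. Let $(\varrho,\vartheta)$ be polar coordinates in the plane of $e_1,e_2$, let $\alpha=2-2/p\in(1,2)$, and let $\C=\{0\le\vartheta\le\pi/\alpha\}$. Take $u=\chi(\varrho)\varrho^\alpha\cos(\alpha\vartheta)$, where $\chi$ is a smooth cutoff function equal to $1$ near $0$. Then $u$ is Lipschitz continuous, has null normal derivative on the two faces, and is harmonic near the edge. So $u\in D(K)$ and $\lambda u-Ku$ is bounded. However, $\|D^2u\|^p$ is a positive multiple of $\varrho^{-2}$ near the edge, and it is not integrable.
\end{proof}

\subsection{The Neumann boundary condition}\label{s32}

Recall the definition \eqref{defN} of $N_t(u)$.

\begin{Theorem}\label{neu}
Let $\lambda>0$, $1<p\le2$, $f\in L^p(\nu)$ and $u=R(\lambda,K)f$. Then $N_t(u)\le2(8t\|f\|_p)^p$ for every $t>0$. Moreover,
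\begin{equation}\label{eneu}
N_t(u)\le128\,t^2\|Ku\|_2^2,\qquad u\in D(K),\ t>0 .
\end{equation}
\end{Theorem}

\begin{proof}
First let $|f|\le M$. We have
\[
B_{j,t}+B_{j,-t}=U_j(x+tDu_j)+U_j(x-tDu_j)-2U_j(x).
\]
We add the estimates \eqref{eabp} for $t$ and $-t$, and we use \eqref{domin} and the subadditivity of $a\mapsto1-e^{-2a}$. This gives
\[
\int\big(1-e^{-2(B_{j,t}+B_{j,-t})}\big)\,d\nu\le t^2e^{8Mt}\int g_j^2\,d\nu_j .
\]
Now $\min\{1,a\}\le\frac54(1-e^{-2a})$ for $a\ge0$. So \eqref{gamma}, \eqref{boch} and Fatou's lemma yield
\begin{equation}\label{bdd}
N_t(u)\le5t^2e^{8Mt}\|f\|_2^2 .
\end{equation}

Next let $f\in L^2(\nu)$, and apply Lemma \ref{bs} with $M=1/(8t)$. Since $Du=DR(\lambda,K)\zeta$ a.e.\ in $\{w=0\}$, by \eqref{bdd} we get
\[
N_t(u)\le\nu\{w\ne0\}+5e\,t^2\|\zeta\|_2^2\le\Big(1+\frac{5e}{64}\Big)(8t\|f\|_p)^p .
\]
For $f\in L^p(\nu)$ we approximate, using Theorem \ref{Lp}, the lower semicontinuity of $U$ and Fatou's lemma. To obtain \eqref{eneu} we take $p=2$ and $f=\lambda u-Ku$, and we let $\lambda\to0$.
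\end{proof}

The part of this estimate that concerns the boundary is a Hardy inequality of weak type. For $x\in\C$ define
\[
\psi_u(x)=\inf\{r>0:\ x+Du(x)/r\in\C\ \text{ and }\ x-Du(x)/r\in\C\}.
\]

\begin{Corollary}\label{hardy}
If $u\in D(K)$, then $\nu\{\psi_u>r\}\le128\,r^{-2}\|Ku\|_2^2$ for every $r>0$. Let $G:X\to\R\cup\{+\infty\}$ be any convex Borel function with $G\le0$ in $\C$, and denote by $G'(x;h)$ its one-sided directional derivative. Then $|G'(x;Du(x))|\le\psi_u(x)|G(x)|$ a.e., and
\begin{equation}\label{strip}
\frac1\eps\int_{\{-\eps<G<0\}}|G'(x;Du(x))|\,d\nu\le23\,\|Ku\|_2\,\big(\nu\{-\eps<G<0\}\big)^{1/2}\longrightarrow0\quad\text{as }\eps\to0 .
\end{equation}
\end{Corollary}

\begin{proof}
We have $\nu\{\psi_u>r\}\le N_{1/r}(u)$, so the first claim follows from \eqref{eneu}. It implies $\int_S\psi_u\,d\nu\le23\|Ku\|_2\,\nu(S)^{1/2}$ for every Borel set $S$. For $r>\psi_u(x)$, convexity gives
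\[
G(x)+r^{-1}G'(x;\pm Du)\le G(x\pm Du/r)\le0 .
\]
Since $G'(x;Du)\ge-G'(x;-Du)$, we get the pointwise bound, and then \eqref{strip}.
\end{proof}

Now we define the curvature term. Let $u\in W^{1,2}(\nu)$ satisfy $\liminf_{t\to0}N_t(u)/t=0$, and put
\[
\kappa(x)=\inf_{t>0}t^{-1}\big(U(x+tDu)+U(x-tDu)-2U(x)\big)\in[0,+\infty].
\]
Since $N_t(u)/t\ge\int\min\{1/t,\kappa\}\,d\nu$, we have $\kappa=0$ a.e. Hence, for a.e.\ $x$, the convex function $t\mapsto U(x+tDu(x))$ is finite near $0$ and differentiable at $0$. For $t\ne0$ we set
\[
B_t(u)=U(x+tDu)-U(x)-t\,U'(x;Du)\in[0,+\infty],\qquad\mathcal R_t(u)=\frac2{t^2}\int\big(1-e^{-2B_t(u)}\big)\,d\nu .
\]
Since $B_t(u)+B_{-t}(u)$ is the second difference that appears in \eqref{defN},
\begin{equation}\label{RN}
\mathcal R_t(u)\le4t^{-2}N_{|t|}(u).
\end{equation}

\begin{Proposition}\label{upper}
For every $u\in D(K)$ we have $\|Y(u)\|_2^2+\limsup_{t\to0}\mathcal R_t(u)\le4\|Ku\|_2^2$.
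\end{Proposition}

\begin{proof}
Since $\mathcal R_{-t}(u)=\mathcal R_t(-u)$, it is enough to consider $0<t\le1$.

\medskip\noindent\emph{First step: $u=R(1,K)f$ with $f$ bounded.}
We use the approximation of \S\ref{s23} for the pair $(m,U)$. Fix a bounded Borel function $Z\ge0$. Below, $c$ denotes constants that do not depend on $j$, $t$, $s$. By \eqref{eabp},
\begin{equation}\label{small}
\int(1-e^{-2B_{j,s}})\,d\nu\le cs^2,\qquad|s|\le1 .
\end{equation}
Put $\eta=e^{-2B_{j,t}}\in[0,1]$. The inequality $1-e^{-a}\ge a/(1+a)$ gives
\[
\frac2{t^2}(\eta-b_{j,t})\ge\Big(\frac{\eta Y_j}{1+tY_j}\Big)^2\ge2Z\frac{\eta Y_j}{1+tY_j}-Z^2\ge2ZY_j-Z^2-2Z(1-\eta)Y_j-2tZY_j^2 .
\]
By \eqref{boch} and \eqref{small}, the last two terms have $L^1(\nu)$ norm at most $ct$. So \eqref{eabp} yields
\begin{equation}\label{step}
\frac2{t^2}\int(1-e^{-2B_{j,t}})\,d\nu+\int(2ZY_j-Z^2)\,d\nu\le\int g_j^2\,d\nu_j+ct .
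\end{equation}

To let $j\to\infty$ in the first term we eliminate $DU_j$. For $0<s<t$,
\[
B_{j,t}+\frac tsB_{j,-s}=U_j(x+tDu_j)+\frac tsU_j(x-sDu_j)-\Big(1+\frac ts\Big)U_j(x).
\]
By \eqref{gamma}, the lower limit of the right hand side is at least $B_t(u)+\frac tsB_{-s}(u)\ge B_t(u)$. Moreover $1-e^{-a-kb}\le(1-e^{-a})+k(1-e^{-b})$ for $a,b\ge0$ and $k\ge1$. So Fatou's lemma and \eqref{small} give
\[
\int(1-e^{-2B_t(u)})\,d\nu\le\liminf_{j\to\infty}\int(1-e^{-2B_{j,t}})\,d\nu+c\,ts ,
\]
and we let $s\to0$.

Consider the second term of \eqref{step}. By Proposition \ref{conv}, $D^2u_j\to D^2u$ weakly in $L^2(\nu)$. For $z\in P_n(X)$ and $j\ge n$ we have $\langle Q_j^{-1}Du_j,Du_j\rangle\ge2\langle Du_j,z\rangle-\langle Qz,z\rangle$. Choosing $z=Q^{-1}P_nDu(x)$, we see that $\liminf_j\langle Q_j^{-1}Du_j,Du_j\rangle\ge\|Du\|_H^2$ a.e. Write $Y(u)=a_1\|D^2u\|+a_2\|Du\|_H$, with Borel functions $a_1,a_2\ge0$ such that $a_1^2+a_2^2=1$. Then
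\[
Y_j\ge a_1\|D^2u_j\|+a_2\langle Q_j^{-1}Du_j,Du_j\rangle^{1/2}.
\]
Weak lower semicontinuity for the first summand and Fatou's lemma for the second one give $\liminf_j\int ZY_j\,d\nu\ge\int ZY(u)\,d\nu$.

We have proved that $\mathcal R_t(u)+\int(2ZY(u)-Z^2)\,d\nu\le4\|Ku\|_2^2+ct$. It remains to let $t\to0$, and then to let $Z$ increase to $Y(u)$.

\medskip\noindent\emph{Second step: $u\in D(K)$.}
For $0<\eps<1$ write $u=v+w$, where $v$ is as in the first step and $\|Kw\|_2\le\eps^2$. For every real $t$,
\[
U(x+tDu)\le(1-\eps)\,U\Big(x+\frac{t}{1-\eps}Dv\Big)+\eps\,U\Big(x+\frac t\eps Dw\Big).
\]
The two sides agree at $t=0$ and are differentiable there for a.e.\ $x$, so they have the same derivative. Hence $B_t(u)\le B_{t/(1-\eps)}(v)+B_{t/\eps}(w)$. By \eqref{RN} and \eqref{eneu},
\[
\mathcal R_t(u)\le(1-\eps)^{-2}\mathcal R_{t/(1-\eps)}(v)+\eps^{-2}\mathcal R_{t/\eps}(w)\le(1-\eps)^{-2}\mathcal R_{t/(1-\eps)}(v)+512\,\eps^2 .
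\]
We let $t\to0$ and then $\eps\to0$, using the first step and the bound $\|Y(w)\|_2\le2\eps^2$.
\end{proof}

\subsection{The domain of $K$}\label{s33}

To prove the converse we have to construct $Ku$ from $u$, although neither $\Tr[D^2u]$ nor $\langle Ax,Du\rangle$ need make sense. The function $\gamma$ in the next lemma plays the role of $\Tr[D^2u]+2\langle Ax,Du\rangle$.

\begin{Lemma}\label{cov}
Let $u\in W^{2,2}(\nu)$ be such that $Du\in L^2(\nu;H)$, and put $Y=Y(u)$. Assume that for $\nu$-a.e.\ $x$ there is $t>0$ such that both points $x\pm tDu(x)$ belong to $\C_0$. Then there are a Borel function $\gamma:X\to\R$ and Borel sets $E_s\subset\{U<\infty,\ 4|s|Y\le1\}$, $s\ne0$, with the following properties. The sets $E_s=E_{-s}$ increase as $|s|$ decreases, $\nu(X\setminus E_s)=o(s^2)$ as $s\to0$, and
\begin{equation}\label{ecov}
\int_{E_s}(\one_{\C_0}\varphi)(x+sDu)\,\exp\Big(s\gamma-\frac{s^2}2Y^2-|s|^3Y^3\Big)dm\le\int\varphi\,dm
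\end{equation}
for every Borel function $\varphi\ge0$.
\end{Lemma}

\begin{proof}
Take $\Gamma$ as in Lemma \ref{lusin}; we may assume that $\Gamma\ge Y$. Let $X_0\subset\{U<\infty\}$ be a Borel set of full $\nu$-measure where the estimate of that lemma holds, and put $E_s=\{x\in X_0:4|s|\Gamma(x)\le1\}$. Since $\Gamma\in L^2(\nu)$, we have $\nu(X\setminus E_s)=o(s^2)$. The map $sDu$ is $\frac12$-Lipschitz in $E_s$. Note that $m$ and $\nu$ have the same null sets in $X_0$.

\medskip\noindent\emph{First step: vector fields with finite dimensional range.}
Let $R$ be a convex combination of the operators $R_n$. Its range lies in some $F=F_n$, and its norm is at most $1$. Set
\[
\gamma_R=\Tr[RD^2u]-\langle Q^{-1}RDu,x\rangle ,
\]
which depends linearly on $R$. The map $T=I+sRDu$ preserves each fiber $y+F$, and it is injective and Lipschitz continuous in $E_s$. By Lemma \ref{slices}, its restriction to almost every fiber is locally a Sobolev map, with differential $I_F+S$, where $S=sRD^2u|_F$. So the area formula applies to it in $E_s\cap(y+F)$.

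In $E_s$ the Hilbert--Schmidt norm of $S$ is at most $|s|\,\|D^2u\|\le\frac14$, and $|\Tr S^k|$ is at most the $k$-th power of this norm for $k\ge2$. Expanding the logarithm we get
\[
\det(I_F+S)\ge\exp\Big(s\Tr[RD^2u]-\frac{s^2}2\|D^2u\|^2-|s|^3Y^3\Big).
\]
By Hypothesis \ref{Hyp}(i), when $x\in\C_0$ is replaced by $x+h$ with $h\in F$, the conditional density is multiplied by $\one_{\C_0}(x+h)\exp(-\langle Q^{-1}h,x\rangle-\frac12\|h\|_H^2)$. We use the area formula in each fiber and we integrate over $y$, obtaining
\begin{equation}\label{ecovR}
\int_{E_s}(\one_{\C_0}\varphi)(x+sRDu)\exp\Big(s\gamma_R-\frac{s^2}2\big(\|D^2u\|^2+\|RDu\|_H^2\big)-|s|^3Y^3\Big)dm\le\int\varphi\,dm .
\end{equation}

\medskip\noindent\emph{Second step: construction of $\gamma$.}
Let $A_i$ be the set of all $x\in E_{1/i}$ such that $x\pm i^{-1}R_nDu(x)\in\C_0$ and $\|R_nDu(x)\|_H\le i$ for every $n\ge i$. By Hypothesis \ref{Hyp}(ii),(iii) and by our assumption on $u$, the sets $A_i$ increase to a set of full $\nu$-measure. Taking $\varphi=1$ and $s=\pm1/i$ in \eqref{ecovR}, we find
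\[
\int_{A_i}e^{\pm\gamma_{R_n}/i}\,dm\le e,\qquad n\ge i .
\]
So $(\gamma_{R_n})_{n\ge i}$ is bounded in $L^2(A_i,m)$. By a diagonal argument, a subsequence converges weakly in each of these spaces to a function $\gamma$. By Mazur's lemma, for each $i$ there is a convex combination $\widetilde R_i$ of the operators $R_n$, $n\ge i$, such that $\|\gamma_{\widetilde R_i}-\gamma\|_{L^2(A_i,m)}\le2^{-i}$. Thus $\gamma_{\widetilde R_i}\to\gamma$ $\nu$-a.e. By convexity, the sequence $(\widetilde R_i)$ still satisfies (ii) and (iii) of Hypothesis \ref{Hyp}.

\medskip\noindent\emph{Third step: passage to the limit.}
Let $\varphi\ge0$ be bounded and continuous, and let $0<\theta<1$. We write \eqref{ecovR} for $\widetilde R_i$ and $\theta s$, and we restrict the integral to the points $x\in E_s$ such that $x+sDu(x)\in\C_0$. At almost all these points $x+\theta s\widetilde R_iDu(x)\in\C_0$ for large $i$. Letting $i\to\infty$ and then $\theta\to1$, Fatou's lemma gives \eqref{ecov} for this $\varphi$. Both sides of \eqref{ecov} are integrals of $\varphi$ with respect to finite Borel measures, so the inequality extends to all Borel $\varphi\ge0$.
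\end{proof}

\begin{Theorem}\label{main}
For $u\in L^2(\nu)$ the following are equivalent:
\begin{itemize}
\item[(a)] $u\in D(K)$;
\item[(b)] $u\in W^{2,2}(\nu)\cap W^{1,2}_{-1/2}(\nu)$ and $\sup_{t>0}t^{-2}N_t(u)<\infty$;
\item[(c)] $u\in W^{2,2}(\nu)$, $Du\in L^2(\nu;H)$ and $\liminf_{t\to0}t^{-2}N_t(u)<\infty$.
\end{itemize}
If they hold, then $\mathcal R_t(u)$ has a limit as $t\to0$, and
\begin{equation}\label{reilly}
4\int(Ku)^2\,d\nu=\int\big(\Tr[(D^2u)^2]+\|Q^{-1/2}Du\|^2\big)\,d\nu+\lim_{t\to0}\mathcal R_t(u).
\end{equation}
In particular,
\[
4\|Ku\|_2^2\le\|Y(u)\|_2^2+4\sup_{t>0}t^{-2}N_t(u)\le516\,\|Ku\|_2^2 .
\]
\end{Theorem}

\begin{proof}
By Proposition \ref{L2} and Theorem \ref{neu}, (a) implies (b), and clearly (b) implies (c). Assume (c), and choose $t_i\to0$ such that $N_{t_i}(u)=O(t_i^2)$. Then $U'(x;Du)$ and $B_s(u)$ are defined, and Lemma \ref{cov} applies. We set $Y=Y(u)$ and
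\[
g=\gamma-2U'(x;Du),\qquad b_s=\one_{E_s}\exp\Big(-2B_s(u)-\frac{s^2}2Y^2-|s|^3Y^3\Big)\in[0,1].
\]
Replacing $\varphi$ by $\varphi e^{-2U}$ in \eqref{ecov}, we obtain
\begin{equation}\label{key}
\int\varphi(x+sDu)\,e^{sg}\,b_s\,d\nu\le\int\varphi\,d\nu,\qquad\varphi\ge0,\ s\ne0 .
\end{equation}
As $s\to0$ we have $b_s\to1$ a.e., and $\int_{E_s}|s|Y^3d\nu\to0$ by dominated convergence. Therefore
\begin{equation}\label{defect}
\frac2{s^2}\int(1-b_s)\,d\nu\le\|Y\|_2^2+\mathcal R_s(u)+o(1).
\end{equation}
By \eqref{RN}, the right hand side is bounded along $s=\pm t_i$.

\medskip\noindent\emph{First step: $g\in L^2(\nu)$.}
Let $b=\min\{b_{t_i},b_{-t_i}\}$. Adding the inequalities \eqref{key} with $\varphi=1$ and $s=\pm t_i$, we get $\int b\cosh(t_ig)\,d\nu\le\nu(X)$. Hence
\[
\int b\,g^2\,d\nu\le\frac2{t_i^2}\int(1-b)\,d\nu=O(1),
\]
and the claim follows from Fatou's lemma.

\medskip\noindent\emph{Second step: $u\in D(K)$ and $2Ku=g$.}
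Let $\varphi\in\FC$ be nonnegative. Since $e^{sg}\ge1+sg$, by \eqref{key} we have
\[
\int\big(\varphi(x+sDu)-\varphi(x)\big)\,d\nu+s\int\varphi(x+sDu)\,g\,b_s\,d\nu\le\|\varphi\|_\infty\int(1-b_s)\,d\nu .
\]
We divide by $|s|$ and we let $s\to0$, first along $t_i$ and then along $-t_i$. The right hand side tends to $0$, and we obtain
\[
\int\langle Du,D\varphi\rangle\,d\nu+\int g\varphi\,d\nu=0 .
\]
By linearity and density this holds for every $\varphi\in W^{1,2}(\nu)$. So (a) holds, $2Ku=g$, and $\int g\,d\nu=0$.

\medskip\noindent\emph{Third step: proof of \eqref{reilly}.}
Now \eqref{eneu} is available, so the right hand side of \eqref{defect} is bounded for all small $s$. Thus $(1-b_s)/s$ is bounded in $L^2(\nu)$ and tends to $0$ in $L^1(\nu)$, and therefore it tends to $0$ weakly in $L^2(\nu)$. Using \eqref{key} with $\varphi=1$, and $\int g\,d\nu=0$, we get
\[
\int(e^{sg}-1-sg)\,b_s\,d\nu\le\int(1-b_s)\,d\nu+s\int g(1-b_s)\,d\nu=\int(1-b_s)\,d\nu+o(s^2).
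\]
The integrand on the left is nonnegative. Dividing by $s^2/2$, Fatou's lemma and \eqref{defect} give
\[
4\|Ku\|_2^2=\|g\|_2^2\le\|Y\|_2^2+\liminf_{s\to0}\mathcal R_s(u).
\]
Together with Proposition \ref{upper}, this proves \eqref{reilly}. The last estimate follows from \eqref{reilly}, \eqref{RN}, \eqref{eL2} and \eqref{eneu}.
\end{proof}

\begin{Remark}\label{rtrace}
The setting of \cite{DPL} is contained in the case $m=\mu$. Indeed, the potential there is the a.e.\ limit of a sequence of continuous convex minorants, whose supremum is a lower semicontinuous convex version of it. In that setting, a function satisfying (c) belongs to $D(K)$, so by the main theorem of \cite{DPL} the trace of $\langle Du,DG\rangle$ at $G^{-1}(0)$ vanishes. Formula \eqref{strip} is a substitute for this statement that needs no regularity of the boundary.
\end{Remark}

\section{Applications}\label{s4}

\subsection{Admissible sets $\C$}

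With $m=\mu$, every closed convex set of positive measure is admissible, even if it has empty interior or infinite perimeter. The potential may be unbounded from below, and it need not belong to any Sobolev space.

If $U=0$ in $\C$, then $N_t(u)=\nu\{\psi_u>1/t\}$ and $\mathcal R_t(u)=2t^{-2}\nu\{x:x+tDu(x)\notin\C\}$, so \eqref{reilly} is the formula stated in the introduction.

More generally, let $m$ be as in Hypothesis \ref{Hyp}, and assume that for some $L\geq0$ the function $U$ is finite in $\C$ and satisfies $U(x+h)+U(x-h)-2U(x)\le L\|h\|^2$ whenever $x\pm h\in\C$. This is the case if $DU$ is Lipschitz continuous in $\C$. Then
\[
\nu\{\psi_u>1/t\}\le N_t(u)\le\nu\{\psi_u>1/t\}+Lt^2\|Du\|_2^2 .
\]
Denoting by $L^{2,\infty}(\nu)$ the weak $L^2$ space, Theorem \ref{main} becomes
\begin{equation}\label{dompsi}
D(K)=\{u\in W^{2,2}(\nu)\cap W^{1,2}_{-1/2}(\nu):\ \psi_u\in L^{2,\infty}(\nu)\}.
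\end{equation}
For instance, in the unit ball both points $x\pm h$ are in $\C$ if and only if $2|\langle x,h\rangle|+\|h\|^2\le1-\|x\|^2$. So the last condition in \eqref{dompsi} means that
\[
\frac{|\langle x,Du\rangle|}{1-\|x\|^2}+\frac{\|Du\|}{\sqrt{1-\|x\|^2}}\in L^{2,\infty}(\nu).
\]

\subsection{Reaction--diffusion equations with a nonnegativity constraint}\label{s42}

Let $X=L^2(0,1)$ and $Ax=\frac12x''$ with Dirichlet boundary conditions. Then $\mu$ is the law of the Brownian bridge, $H=H^1_0(0,1)$, $\|h\|_H=\|h'\|$ and $e_k(\xi)=\sqrt2\sin(k\pi\xi)$. Let $\C=\C_0$ be the cone of nonnegative functions, and let $m$ be the law of the three dimensional Bessel bridge from $0$ to $0$, that is, of the normalized Brownian excursion. For a continuous convex function $\Phi:[0,\infty)\to[0,\infty)$ we set
\[
U(x)=\int_0^1\Phi(x(\xi))\,d\xi\quad\text{if }x\in\C,\qquad U(x)=+\infty\quad\text{otherwise}.
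\]
This is the setting of \cite{NP,Z}. No growth condition is imposed on $\Phi$.

\begin{Lemma}
These data satisfy Hypothesis \ref{Hyp}.
\end{Lemma}

\begin{proof}
The function $U$ is convex, lower semicontinuous by Fatou's lemma, and finite $m$-a.e., because $m$-a.e.\ path is continuous. Moreover $m$-a.e.\ path is strictly positive in $(0,1)$. So there is a strictly increasing sequence of integers $k_n$ such that
\[
m\Big\{\min_{[1/n,\,1-1/n]}x<n\,k_n^{-1/2}\Big\}\le2^{-n},\qquad n\ge3 .
\]
Take a smooth $\chi:\R\to[0,1]$, equal to $0$ in $(-\infty,1]$ and to $1$ in $[2,\infty)$, and put
\[
\chi_n(\xi)=\chi(n\xi)\chi(n(1-\xi)),\qquad R_nh=\chi_nP_{k_n}h,\qquad F_n=\operatorname{span}\{\chi_ie_k:\ i\le n,\ k\le k_n\}.
\]
Then $\|R_n\|_{\mathcal L(X)}\le1$. By Hardy's inequality, the multiplications by $\chi_n$ are uniformly bounded in $H$. They converge to the identity on $C_c^\infty(0,1)$, hence strongly in $H$. This gives (ii).

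To prove (iii), we note that $\|h-P_kh\|_\infty\le k^{-1/2}\|h\|_H$. By the Borel--Cantelli lemma, for $m$-a.e.\ $x$ and all large $n$ we have $\chi_n|h-P_{k_n}h|\le n^{-1}\|h\|_H\,x$ for every $h\in H$. If $x+h\ge0$, then $\chi_nh\ge-x$, and so
\[
x+\theta R_nh\ge(1-\theta-n^{-1}\|h\|_H)\,x\ge0\quad\text{for large }n .
\]

To prove (i), fix $0<\delta<\min\{1/n,1/2\}$. The Bessel process is a Doob transform of Brownian motion killed at $0$. So, given the path outside $(\delta,1-\delta)$, the remaining part is a Brownian bridge with positive endpoints, conditioned to stay nonnegative. The elements of $F_n$ are smooth and compactly supported in $(\delta,1-\delta)$. By the Cameron--Martin formula, the conditional densities of the unconditioned bridge along $F_n$ are proportional to $\exp(-\frac12\|z'\|^2+\langle z'',y\rangle)$, and the conditioning multiplies them by $\one_\C(y+z)$. Since $y$ determines the path outside $(\delta,1-\delta)$, (i) follows.

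Finally, $m$ is the weak limit as $\eps\to0$ of the measures $\mu(\,\cdot\mid x\ge-\eps)$, see \cite{DIM}, and these are $\mu$-log-concave. By (i) and (ii), $m$ charges no closed hyperplane. Hence $m$ is $\mu$-log-concave.
\end{proof}

Thus Theorems \ref{Lp}, \ref{neu} and \ref{main} hold for the Kolmogorov operator of the Nualart--Pardoux problem. If $\Phi'$ is Lipschitz continuous, then by \eqref{dompsi} the domain of $K$ consists exactly of the functions $u\in W^{2,2}(\nu)\cap W^{1,2}_{-1/2}(\nu)$ such that
\[
x\longmapsto\sup_{0<\xi<1}\frac{|Du(x)(\xi)|}{x(\xi)}\quad\text{belongs to }L^{2,\infty}(\nu).
\]
So the Neumann condition says that $Du(x)(\xi)$ has to be small wherever the path $x$ is close to $0$.

\subsection{Cahn--Hilliard equations with a nonnegativity constraint}

Let $X$ be the dual of the space of $H^1(0,1)$ functions with null average, identified with the elements of $(H^1(0,1))'$ that vanish on the constants. Let $A=-B^2$, where $B$ is the negative second derivative with Neumann boundary conditions. Then $\mu$ is the law of $2^{-1/2}(\beta-\int_0^1\beta\,d\xi)$, where $\beta$ is a Brownian motion, and $H$ is the space of $H^1$ functions with null average.

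Fix a mass $c>0$, and let $\C$ be the set of all $x\in X$ such that $x+c$ is a nonnegative measure. Up to a translation, this is the constraint of \cite{DZ}. The set $\C$ is closed and convex, and $\mu(\C)\ge\mu\{\|x\|_\infty<c\}>0$. So Hypothesis \ref{Hyp} holds with $m=\mu$, for every lower semicontinuous convex potential that is finite on a subset of $\C$ of positive measure, and Theorems \ref{Lp}, \ref{neu} and \ref{main} apply. If $U=0$ in $\C$, the domain of $K$ is given by \eqref{dompsi} with
\[
\psi_u(x)=\sup_{0<\xi<1}\frac{|Du(x)(\xi)|}{x(\xi)+c}.
\]

\begin{thebibliography}{99}

\bibitem{ACF} D. Addona, G. Cappa, S. Ferrari, \emph{On the domain of elliptic operators defined in subsets of Wiener spaces}, arXiv:1706.05260.

\bibitem{AJ} V. Adolfsson, D. Jerison, \emph{$L^p$-integrability of the second order derivatives for the Neumann problem in convex domains}, Indiana Univ. Math. J. 43 (1994), 1123--1138.

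\bibitem{ABT} L. Ambrosio, E. Bru\'e, D. Trevisan, \emph{Lusin-type approximation of Sobolev by Lipschitz functions, in Gaussian and $\mathrm{RCD}(K,\infty)$ spaces}, arXiv:1712.06315.

\bibitem{ASZ} L. Ambrosio, G. Savar\'e, L. Zambotti, \emph{Existence and stability for Fokker--Planck equations with log-concave reference measure}, Probab. Theory Related Fields 145 (2009), 517--564.

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi, A. Volberg, \emph{The Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.

\bibitem{BDPT} V. Barbu, G. Da Prato, L. Tubaro, \emph{Kolmogorov equation associated to the stochastic reflection problem on a smooth convex set of a Hilbert space}, Ann. Probab. 37 (2009), 1427--1458.

\bibitem{Bo} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974), 239--252.

\bibitem{BS} H. Br\'ezis, W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

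\bibitem{Cab} X. Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. 20 (2008), 425--457.

\bibitem{CRS} X. Cabr\'e, X. Ros-Oton, J. Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. 18 (2016), 2971--2998.

\bibitem{Ca} G. Cappa, \emph{Maximal $L^2$ regularity for Ornstein--Uhlenbeck equation in convex sets of Banach spaces}, arXiv:1510.06613.

\bibitem{CF} G. Cappa, S. Ferrari, \emph{Maximal Sobolev regularity for solutions of elliptic equations in Banach spaces endowed with a weighted Gaussian measure: the convex subset case}, arXiv:1609.07337.

\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu, M. S. Zhang, \emph{Sharp Gaussian divergence and Bernstein--Markov inequalities}, arXiv:2609.32851.

\bibitem{DPL} G. Da Prato, A. Lunardi, \emph{Maximal Sobolev regularity in Neumann problems for gradient systems in infinite dimensional domains}, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015), 1102--1123; arXiv:1309.6519.

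\bibitem{DZ} A. Debussche, L. Zambotti, \emph{Conservative stochastic Cahn--Hilliard equation with reflection}, Ann. Probab. 35 (2007), 1706--1739.

\bibitem{DIM} R. Durrett, D. Iglehart, D. Miller, \emph{Weak convergence to Brownian meander and Brownian excursion}, Ann. Probab. 5 (1977), 117--129.

\bibitem{Gi} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem{NP} D. Nualart, E. Pardoux, \emph{White noise driven quasilinear SPDEs with reflection}, Probab. Theory Related Fields 93 (1992), 77--89.

\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Pr} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

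\bibitem{Ra} R. Ramer, \emph{On nonlinear transformations of Gaussian measures}, J. Funct. Anal. 15 (1974), 166--187.

\bibitem{Re} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.

\bibitem{Sa} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\mathrm{RCD}(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\bibitem{Z} L. Zambotti, \emph{Integration by parts formulae on convex sets of paths and applications to SPDEs with reflection}, Probab. Theory Related Fields 123 (2002), 579--600.

\end{thebibliography}

\end{document}
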